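\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\jump}[1]{\ensuremath{[\![#1]\!]}}
\title{The extended double Ohno relation by insertion of twos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11B65.}
\keywords{Multiple zeta values, $q$-analog, Ohno relation, double Ohno relation.}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of the extended double Ohno relation of Hirose, Sato, and Seki for ($q$-)multiple zeta values.
Up to a constant factor, the generating function of double Ohno sums is a generating function of single Ohno sums with strings of twos inserted into the index.
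The extended relation then follows from one application of the single relation.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{Ohno relation} \cite{O} says that the sum of multiple zeta values
\[
\sum_{|\be|=e}\zeta(\bk+\be),
\]
taken over tuples $\be$ of non-negative integers with total $e$, is unchanged when $\bk$ is replaced by its dual index.
Bradley \cite{B} established the $q$-analog, and Seki and Yamamoto \cite{SY} derived both versions from one telescoping sum, whose kernel is called a \emph{connector}.

Hirose, Murahara, Onozuka, and Sato \cite{HMOS} found that, for a special class of indices, the invariance persists when two tuples are added instead of one.
They deduced this \emph{double Ohno relation} from the single one by a commutation rule valid on that class.
Hirose, Sato, and Seki \cite{HSS} then proved the \emph{extended double Ohno relation}, which applies to every admissible index.
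Their proof uses a two-parameter connector, transport relations with correction terms, and the $q$-Gauss summation formula.
Takeyama \cite{T} used connected integrals to obtain the same relation for another deformation of multiple zeta values.

In this note we show that the two parameters can be merged into one by expanding an infinite product.
After that, nothing beyond the telescoping sum of Seki and Yamamoto is needed.

Let $0<q\leq1$ and $[m]\coloneqq1+q+\cdots+q^{m-1}$; the classical case $q=1$ requires no separate treatment.
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, and it is \emph{admissible} if $r\geq1$ and $k_r\geq2$.
Fix real numbers $\xi,\eta\geq0$ such that
\[
\gamma\coloneqq\xi+\eta+(1-q)\xi\eta<1.
\]
For positive integers $k$ and $m$, put
\[
t_m\coloneqq\frac{q^m}{[m]},\qquad
f_k(m)\coloneqq\frac{t_m^{k-1}}{[m]-q^m\gamma},\qquad
g_k(m)\coloneqq\frac{[m]\,t_m^{k-1}}{([m]-q^m\xi)([m]-q^m\eta)},
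\]
and for an admissible index $\bk$, put
\[
S(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^rf_{k_i}(m_i),\qquad
O(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^rg_{k_i}(m_i).
\]
These are the generating functions of the single Ohno sums (in $\gamma$) and of the double Ohno sums (in $\xi,\eta$).
At $\xi=\eta=0$, both equal the $q$-multiple zeta value $\zeta_q(\bk)$.
In general they are bounded by constant multiples of $\zeta_q(\bk)$, and hence finite, because
\begin{equation}\label{eq:lower}
[m]-q^m\delta\geq(1-\delta)[m]\qquad(0\leq\delta<1).
\end{equation}
As in \cite{HSS}, we also assume $\varepsilon\coloneqq\xi\eta\,O((2))<1$.
Both assumptions hold as soon as $\xi,\eta$ are small in terms of $q$.

We write an index $(k_1,\dots,k_r)$ also as the word $yx^{k_1-1}\cdots yx^{k_r-1}$ in non-commuting letters $x,y$.
Thus a word is admissible if it starts with $y$ and ends with $x$.
Let $R\coloneqq\bQ\langle x,y\rangle\jump{\lambda}$.
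All (anti-)endomorphisms of $R$ below fix $\lambda$ and are $\lambda$-adically continuous.
Define anti-endomorphisms $\tau$ and $\tau_\lambda$ by
\[
\tau(x)=y,\quad\tau(y)=x,\qquad
\tau_\lambda(x)=(1+yx\lambda)^{-1}y,\quad\tau_\lambda(y)=x(1+yx\lambda).
\]
The first sends an admissible index to its dual.
The second fixes $yx$, so it preserves the $\bQ$-subalgebra $A\subset R$ generated by $x$, $y$, $\lambda$, and $(1+yx\lambda)^{-1}$.

For $v=\sum_{i,u}a_{i,u}u\lambda^i\in yRx$, where $u$ runs over admissible words and $a_{i,u}\in\bQ$, set
\[
O(v)\coloneqq\sum_{i,u}a_{i,u}O(u)(\xi\eta)^i,\qquad
S(v)\coloneqq\sum_{i,u}a_{i,u}S(u)(\xi\eta)^i.
\]
Absolute convergence always refers to these sums over pairs $(i,u)$.
It implies the absolute convergence of the series obtained by grouping the terms with the same $i$.

\begin{theorem}[{Extended double Ohno relation \cite[Theorem~1.2]{HSS}}]\label{thm:main}
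Let $w\in A$. Then $O(ywx)$ converges absolutely, and
\[
O(ywx)=O(y\tau_\lambda(w)x).
\]
\end{theorem}

The double Ohno relation is the case where $w$ is a product of copies of $xy$ and $yx$, for then $\tau_\lambda(w)=\tau(w)$.
Our proof of Theorem~\ref{thm:main} rests on the following formula, in which $\{2\}^j$ stands for $j$ consecutive twos.

\begin{theorem}[Insertion formula]\label{thm:insertion}
The product $P\coloneqq\prod_{n\geq1}(1+\xi\eta f_2(n))$ satisfies $1\leq P<\infty$, and for every admissible index $(k_1,\dots,k_r)$,
\[
P\cdot O(k_1,\dots,k_r)=\sum_{j_0,\dots,j_r\geq0}S(\{2\}^{j_0},k_1,\{2\}^{j_1},\dots,k_r,\{2\}^{j_r})\,(\xi\eta)^{j_0+\cdots+j_r}.
\]
\end{theorem}

Generating strings of twos by an infinite product is a standard device (see, e.g., \cite{Z}).
Products of the same shape as $P$, with their factorization into linear terms, are familiar from the Ohno--Zagier formula \cite{OZ} and its $q$-analog \cite{OT}.
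What appears to be new is that this device converts $O$ into $S$, and at the same time converts $\tau_\lambda$ into the ordinary duality $\tau$.

\section{Single Ohno sums and their duality}
The next proposition is the case $\eta=0$ of Theorem~\ref{thm:main}, with $\gamma$ in place of $\xi$.
The proof is that of Seki and Yamamoto \cite{SY}. We give it in full, so that no result on multiple zeta values has to be assumed.

\begin{proposition}[Ohno relation \cite{O,B}]\label{prop:ohno}
For every admissible word $u$, we have $S(u)=S(\tau(u))$.
\end{proposition}
\begin{proof}
For $m,n\geq0$, put $p_m\coloneqq\prod_{i=1}^m([i]-q^i\gamma)$ and $c(m,n)\coloneqq q^{mn}p_mp_n/p_{m+n}$.
Let $n\geq1$.
From $[a+n]=[n]+q^n[a]$ we get
\[
f_1(a)c(a,n)=t_n\bigl(c(a-1,n)-c(a,n)\bigr)\qquad(a\geq1).
\]
By \eqref{eq:lower}, $c(a,n)\leq p_nt_a^n/(1-\gamma)^n\to0$ as $a\to\infty$. Hence
\begin{equation}\label{eq:telescope}
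\sum_{a>m}f_1(a)c(a,n)=t_nc(m,n)\qquad(m\geq0,\ n\geq1).
\end{equation}
For possibly empty indices $u=(k_1,\dots,k_r)$ and $v=(l_1,\dots,l_s)$, consider the series of positive terms
\[
Z(u;v)\coloneqq\sum_{\substack{0=m_0<m_1<\cdots<m_r\\0=n_0<n_1<\cdots<n_s}}c(m_r,n_s)\prod_{i=1}^rf_{k_i}(m_i)\prod_{j=1}^sf_{l_j}(n_j).
\]
Since $t_nf_l(n)=f_{l+1}(n)$, the identity \eqref{eq:telescope} and the symmetry of $c$ give
\[
Z(uy;v)=Z(u;vx)\quad(v\neq\varnothing),\qquad Z(ux;v)=Z(u;vy)\quad(u\neq\varnothing).
\]
An admissible word $u$ starts with $y$ and ends with $x$, so these two rules move all of its letters, one at a time, from the first argument to the second.
As $c(m,0)=c(0,n)=1$, we obtain $S(u)=Z(u;\varnothing)=Z(\varnothing;\tau(u))=S(\tau(u))$.
\end{proof}

\section{Consequences of inserting twos}
\begin{proof}[Proof of Theorem~$\ref{thm:insertion}$]
We have $1\leq P\leq\exp(\xi\eta\,S((2)))<\infty$.
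Since $q^m=1-(1-q)[m]$,
\[
([m]-q^m\xi)([m]-q^m\eta)=[m]([m]-q^m\gamma)+q^m\xi\eta,
\]
and therefore
\begin{equation}\label{eq:factor}
(1+\xi\eta f_2(m))\,g_k(m)=f_k(m).
\end{equation}
For fixed $0<m_1<\cdots<m_r$, it follows that
\begin{align*}
P\prod_{i=1}^rg_{k_i}(m_i)
&=\prod_{i=1}^rf_{k_i}(m_i)\prod_{n\notin\{m_1,\dots,m_r\}}(1+\xi\eta f_2(n))\\
&=\sum_N(\xi\eta)^{\#N}\prod_{i=1}^rf_{k_i}(m_i)\prod_{n\in N}f_2(n),
\end{align*}
where $N$ runs over the finite sets of positive integers containing none of the $m_i$.
Now sum over $m_1,\dots,m_r$, and sort the terms by the numbers $j_0,\dots,j_r$ of elements of $N$ in the intervals $(0,m_1),(m_1,m_2),\dots,(m_r,\infty)$.
This is allowed because all terms are non-negative, and it gives the stated formula.
\end{proof}

The word of the index $(2)$ is $yx$.
To express the insertion in terms of words, we put
\[
E\coloneqq(1-yx\lambda)^{-1}=\sum_{j\geq0}(yx)^j\lambda^j
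\]
and let $\psi$ be the endomorphism of $R$ given by $\psi(x)=x$ and $\psi(y)=Ey$.
Theorem~\ref{thm:insertion} then says that
\begin{equation}\label{eq:words}
P\cdot O(ywx)=S(Ey\,\psi(w)\,xE)
\end{equation}
for every word $w$.

\begin{lemma}[Convergence]\label{lem:conv}
For every $w\in A$, both sides of \eqref{eq:words} converge absolutely, and they are equal.
\end{lemma}
\begin{proof}
For the left-hand side we use a geometric bound of the kind applied to connected sums in \cite[Lemma~3.2]{HSS}.
Inserting $yx$ into an admissible word, anywhere after its first letter, replaces one entry $a+b$ of the index by two entries $a,\,b+2$, where $a\geq1$ and $b\geq0$.
Since $t_m$ is decreasing,
\[
g_a(m)g_{b+2}(n)\leq g_{a+b}(m)g_2(n)\qquad(m<n).
\]
Dropping the constraints on $n$, we see that the insertion multiplies the value of $O$ by at most $O((2))$.
Hence, for any words $u_0,\dots,u_d$,
\[
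\sum_{i_1,\dots,i_d\geq0}O\bigl(yu_0(yx)^{i_1}u_1\cdots(yx)^{i_d}u_dx\bigr)(\xi\eta)^{i_1+\cdots+i_d}
\leq\frac{O(yu_0u_1\cdots u_dx)}{(1-\varepsilon)^d}.
\]
The elements $\lambda^ju_0(1+yx\lambda)^{-1}u_1\cdots(1+yx\lambda)^{-1}u_d$ span $A$, so $O(ywx)$ converges absolutely.

Now apply Theorem~\ref{thm:insertion} to each term of $P\cdot O(ywx)$.
Each term is split into terms of its own sign, so the sum of the absolute values stays finite.
We may therefore collect like terms, which gives the right-hand side of \eqref{eq:words}.
\end{proof}

\begin{lemma}[Change of letters]\label{lem:letters}
We have $\tau(E)=E$, and $\tau(\psi(w))=\psi(\tau_\lambda(w))$ for every $w\in A$.
\end{lemma}
\begin{proof}
The first claim holds because $\tau(yx)=yx$.
For the second, both $\tau\circ\psi$ and $\psi\circ\tau_\lambda$ are anti-endomorphisms of $R$, so it suffices to compare them on $x$ and $y$.
Since $\psi(1+yx\lambda)=1+Eyx\lambda=E$, we find
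\[
\psi(\tau_\lambda(x))=E^{-1}Ey=y=\tau(\psi(x)),\qquad
\psi(\tau_\lambda(y))=xE=\tau(Ey)=\tau(\psi(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Absolute convergence is part of Lemma~\ref{lem:conv}.
By Lemma~\ref{lem:letters}, $\tau$ maps $Ey\,\psi(w)\,xE$ to $Ey\,\psi(\tau_\lambda(w))\,xE$.
Thus Lemma~\ref{lem:conv} and Proposition~\ref{prop:ohno}, applied term by term, give
\[
P\cdot O(ywx)=S(Ey\,\psi(w)\,xE)=S(Ey\,\psi(\tau_\lambda(w))\,xE)=P\cdot O(y\tau_\lambda(w)x).
\]
It remains to divide by $P$.
\end{proof}

\section{Comparison with the two-parameter connector}
Our proof shares two ingredients with \cite{HSS}: the telescoping sum \eqref{eq:telescope}, which is the case $\eta=0$ of theirs, and a geometric bound for convergence.
The two-parameter connector does not occur, and so there are no correction terms to cancel or to iterate (\cite[Theorem~2.4, Corollary~2.7, and Lemma~3.2\,(ii)]{HSS}).
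We never subtract connected sums, so we need no convergence theorem for them (\cite[Proposition~2.6]{HSS}).
The boundary value is simply $c(m,0)=1$, so we need no $q$-Gauss summation (\cite[Proposition~3.1]{HSS}).

The insertion formula also accounts for the constants in that proof.
The combination $\xi+\eta+(1-q)\xi\eta$ in the two-parameter connector is the parameter $\gamma$ of the underlying single Ohno relation.
Moreover, \eqref{eq:factor} shows that
\[
P=\prod_{n\geq1}\frac{([n]-q^n\xi)([n]-q^n\eta)}{[n]([n]-q^n\gamma)}.
\]
For $q<1$, with $\xi'=1+(1-q)\xi$, $\eta'=1+(1-q)\eta$, and $(a;q)_\infty=\prod_{i\geq0}(1-aq^i)$, this reads
\[
P=\frac{(q\xi';q)_\infty(q\eta';q)_\infty}{(q;q)_\infty(q\xi'\eta';q)_\infty},
\]
which is the factor that the $q$-Gauss formula produces in \cite[Proposition~3.1]{HSS}.

\begin{thebibliography}{9}
\bibitem{B}
D.~M.~Bradley, Multiple $q$-zeta values, \textit{J.~Algebra} \textbf{283} (2005), 752--798.
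\bibitem{HMOS}
M.~Hirose, H.~Murahara, T.~Onozuka, and N.~Sato, Linear relations of Ohno sums of multiple zeta values, \textit{Indag.~Math.} \textbf{31} (2020), 556--567; arXiv:1910.07740.
\bibitem{HSS}
M.~Hirose, N.~Sato, and S.~Seki, The connector for the double Ohno relation, \textit{Acta Arith.} \textbf{201} (2021), 109--118. Statement numbers refer to arXiv:2006.09036.
\bibitem{O}
Y.~Ohno, A generalization of the duality and sum formulas on the multiple zeta values, \textit{J.~Number Theory} \textbf{74} (1999), 39--43.
\bibitem{OZ}
Y.~Ohno and D.~Zagier, Multiple zeta values of fixed weight, depth, and height, \textit{Indag.~Math.} \textbf{12} (2001), 483--487.
\bibitem{OT}
J.~Okuda and Y.~Takeyama, On relations for the multiple $q$-zeta values, \textit{Ramanujan J.} \textbf{14} (2007), 379--387.
\bibitem{SY}
S.~Seki and S.~Yamamoto, A new proof of the duality of multiple zeta values and its generalizations, \textit{Int.~J.~Number Theory} \textbf{15} (2019), 1261--1265; arXiv:1806.04679.
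\bibitem{T}
Y.~Takeyama, A new deformation of multiple zeta value, arXiv:2406.19641.
\bibitem{Z}
D.~Zagier, Evaluation of the multiple zeta values $\zeta(2,\dots,2,3,2,\dots,2)$, \textit{Ann.~of Math.} \textbf{175} (2012), 977--1000.
\end{thebibliography}
\end{document}
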